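\documentclass[11pt,reqno,oneside]{amsart}

\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\C}{{\mathbb C}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\X}{{\mathbb X}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\mi}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}
\newcommand{\per}{{\operatorname{per}}}
\newcommand{\Leb}{\operatorname{Leb}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\SL}{\operatorname{SL}}
\renewcommand{\Im}{\operatorname{Im}}

\numberwithin{equation}{subsection}

\begin{document}

\title[Zero-Measure Spectrum for Product Systems]{A Short Proof of Zero-Measure Spectrum for Boshernitzan Potentials with Periodic Background}
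\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Damanik, Fillman, and Gohlke showed that a locally constant sampling function on the product of a Boshernitzan subshift and a finite cycle generates Schr\"odinger operators that are periodic or have Cantor spectrum of zero Lebesgue measure. Their proof reduces the claim to a theorem of Damanik and Lenz, which depends on unique ergodicity, uniform subadditive ergodic theorems, and the avalanche principle. We give a direct proof that needs neither the reduction nor any of these tools. Two elementary inequalities show that the Lyapunov exponent vanishes on the spectrum. The first bounds the oscillation of a locally constant function by its mean increment, and the second compares transfer matrices of lengths $n$ and $2n$. As in earlier work, the last step is Kotani's theorem on finitely valued potentials, whose proof we include.
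\end{abstract}

\maketitle

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

\subsection{Setting and Motivation}

This note concerns the operators
\begin{equation}
H = \Delta + V, \qquad [\Delta\psi](n) = \psi(n+1)+\psi(n-1),
\end{equation}
on $\ell^2(\Z)$ whose potential $V$ combines a periodic sequence with a sequence read off from a subshift.

Let $\mathcal A$ be a finite set, let $S$ be the left shift on $\mathcal A^\Z$, and let $\X \subseteq \mathcal A^\Z$ be a subshift, that is, a nonempty closed set with $S\X=\X$. We write $\mathcal L_n(\X)$ for the set of words of length $n$ that appear in $\X$, and $[u] = \{x \in \X : x_0\cdots x_{n-1} = u\}$ for $u \in \mathcal L_n(\X)$. One calls $(\X,S)$ a \emph{Boshernitzan subshift} if it is minimal and carries an invariant Borel probability measure $\mu$ such that
\begin{equation} \label{eq:B}
\limsup_{n\to\infty} n\,\underline\mu(n) > 0, \qquad \text{where } \underline\mu(n) = \min_{u \in \mathcal L_n(\X)} \mu[u].
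\end{equation}
A function $f_1 : \X \to \R$ is \emph{locally constant} if it depends on finitely many coordinates. It generates the potentials $V_x(n) = f_1(S^nx)$, $x \in \X$.

Cantor spectrum of zero measure was established for the Fibonacci potential in \cite{Suto} and for Sturmian potentials in \cite{BIST}. Lenz \cite{Lenz} derived it from uniform convergence to the Lyapunov exponent. Damanik and Lenz \cite{DL06} proved that \eqref{eq:B} implies such convergence, and so obtained zero-measure Cantor spectrum for every aperiodic $V_x$ as above. Extensions to Jacobi matrices \cite{BP} and, recently, to metric graphs \cite{BS} also use \eqref{eq:B} through this uniformity theorem. Damanik, Fillman, and Gohlke \cite{DFG} showed that the conclusion survives periodic perturbations. Our purpose is to give a simpler proof of their theorem.

\subsection{Main Results}

The following is the first main result of \cite{DFG}.

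\begin{theorem} \label{t:add}
Let $(\X,S)$ be a Boshernitzan subshift, let $f_1:\X\to\R$ be locally constant, and let $V_\per:\Z\to\R$ be periodic. Unless all of the potentials $V_x$ are periodic, $\sigma(\Delta+V_x+V_\per)$ is a Cantor set of Lebesgue measure zero for every $x\in\X$.
\end{theorem}

The same argument gives its multiplicative companion, also from \cite{DFG}.

\begin{theorem} \label{t:mult}
Let $\X$ and $f_1$ be as above, and let $\lambda_\per:\Z\to\R$ be periodic. If $x \in \X$ is such that $\lambda_\per V_x$ is not periodic, then $\sigma(\Delta+\lambda_\per V_x)$ is a Cantor set of Lebesgue measure zero.
\end{theorem}

Both are special cases of Theorem~\ref{t:product}, the general result of \cite{DFG} for locally constant functions on $\X\times\Z_p$. The case $p=1$ is the zero-measure theorem of Damanik and Lenz, which we therefore reprove. The results of \cite{DFG} on eigenvalues and on random and quasi-periodic potentials are independent of these statements and are not considered here.

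Let us compare the two proofs. In \cite{DFG}, condition \eqref{eq:B} is transferred to each minimal component of the product, and then \cite[Theorem~2]{DL06} is applied. The proof of that theorem has several stages. A case analysis of powers of words converts \eqref{eq:B} into a covering condition. Unique ergodicity and Furman's uniform upper bound \cite{Furman} then give uniform subadditive convergence along a sequence of scales. The avalanche principle \cite{BJ,GS} extends the convergence to all scales. By \cite{Lenz}, the Lyapunov exponent $L$ then vanishes on the spectrum. Finally, Kotani's theorem \cite{Kotani89} says that the zero set of $L$ is null.

We keep the final stage and replace all the others by two inequalities. The first, Lemma~\ref{l:osc}, bounds the oscillation of a locally constant function by its mean increment. Applied to a moving average, it shows that the transfer matrices at energy $E$ satisfy
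\[
\log\|A_E^n\| = nL(E)+o(n), \qquad \log\|A_E^{2n}\| = 2nL(E)+o(n)
\]
uniformly on each minimal component, along a sequence of $n$. The periodic factor only contributes a constant $p$ to the estimate, and no measure has to be ergodic. The second, Lemma~\ref{l:double}, states that
\[
\min \|A_E^{2n}\| \le 4\max\|A_E^n\|
\]
when $E$ is in the spectrum. Together they give $2L(E) \le L(E)$.

Several ideas here have precedents. Uniform convergence along a sequence of scales is due to Damanik and Lenz for $p=1$ \cite[Theorem~5]{DL06}, so our contribution at that step is the proof. They also compare the scales $n$ and $2n$, as input to the avalanche principle, and in \cite{DL22} they use the oscillation of $\log\|A_E^n\|$ as a test for uniformity. Passing between words one letter at a time, that is, along the Rauzy graph, is a familiar device from work on unique ergodicity begun by Boshernitzan \cite{Bosh85,Bosh92}; see \cite{FM}. Lemma~\ref{l:double} is a finite-scale relative of one direction of Johnson's theorem \cite{Johnson}. We do not reprove uniformity at all scales or the stability of \eqref{eq:B} under products, since neither is needed.

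Section~\ref{s:prelim} collects standard material, and Section~\ref{s:main} proves the theorems. Appendix~\ref{a:kotani} proves Kotani's theorem by the classical method. Beyond basic spectral theory and topological dynamics, the only results we use without proof are the Furstenberg--Kesten theorem (Fact~\ref{f:FK}) and the classical theorems on boundary values of analytic functions (Fact~\ref{f:boundary}).

\section{Preliminaries} \label{s:prelim}

In this section, $T$ is a homeomorphism of a compact metric space $\Omega$ and $f:\Omega\to\R$ is continuous. We set
\[
V_\omega(n) = f(T^n\omega), \qquad H_\omega = \Delta+V_\omega.
\]

\subsection{Minimal Systems}

A \emph{minimal component} is a nonempty closed invariant set $M \subseteq \Omega$ that contains no smaller such set. Minimal components exist, distinct ones are disjoint, and every forward orbit in $M$ is dense in $M$. The next two lemmas are well known.

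\begin{lemma} \label{l:components}
Let $(\X,S)$ be minimal, $\Omega=\X\times\Z_p$, and $T(x,k)=(Sx,k+1)$. Then $\Omega$ is the union of at most $p$ minimal components, and these are in bijection with the minimal components of $(\X,S^p)$.
\end{lemma}

\begin{proof}
A minimal component $M$ projects onto $\X$, so its images under the $p$ maps $(x,k)\mapsto(x,k+j)$ cover $\Omega$. These maps commute with $T$, so the images are minimal. Moreover, $K\mapsto\bigcup_{j=0}^{p-1}T^j(K\times\{0\})$ is a bijection from the closed $S^p$-invariant subsets of $\X$ to the closed $T$-invariant subsets of $\Omega$, and it preserves inclusions in both directions.
\end{proof}

\begin{lemma} \label{l:spectrum}
Let $M$ be a minimal component. The operators $H_\omega$, $\omega\in M$, have a common spectrum $\Sigma_M$, which has no isolated points. If $V_\omega$ is periodic for one $\omega\in M$, then it is periodic for all $\omega \in M$.
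\end{lemma}

\begin{proof}
Let $\omega,\omega'\in M$, $E\in\sigma(H_\omega)$, and $\eps>0$. Choose a finitely supported unit vector $\psi$ with $\|(H_\omega-E)\psi\|<\eps$. Since $T^j\omega'$ accumulates at $\omega$ as $j \to \infty$, arbitrarily distant translates of $\psi$ satisfy the same inequality for $H_{\omega'}$. Weyl's criterion gives $\sigma(H_\omega)\subseteq\sigma_{\rm ess}(H_{\omega'})$. Thus the spectra coincide, and an isolated point would be an eigenvalue of infinite multiplicity, which a second-order difference equation does not allow. For the last claim, the set of $\omega$ for which $V_\omega$ has a given period is closed and invariant.
\end{proof}

\subsection{Cocycles and Lyapunov Exponents}

For $z\in\C$ and $n\in\N$, put
\[
A_z(\omega)=\begin{bmatrix} z-f(\omega) & -1\\ 1&0\end{bmatrix}, \qquad A_z^n(\omega)=A_z(T^{n-1}\omega)\cdots A_z(\omega).
\]
We use the Euclidean operator norm, so that $\|B^{-1}\|=\|B\|\ge1$ for $B\in\SL(2,\C)$. For any sequence $\psi$, the vectors $\Psi(j)=(\psi(j),\psi(j-1))^\top$ satisfy
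\begin{equation} \label{eq:transfer}
\Psi(j+1)-A_z(T^j\omega)\Psi(j)=\big([(H_\omega-z)\psi](j),\,0\big)^\top.
\end{equation}

\begin{fact}[\cite{FK,Kingman}] \label{f:FK}
For every $z \in \C$ and every $T$-invariant Borel probability measure $\nu$, ergodic or not, $\frac1n\log\|A_z^n\|$ converges in $L^1(\nu)$ to a $T$-invariant function.
\end{fact}

On each minimal component $M$, fix any invariant Borel probability measure $\rho$, and define
\begin{equation} \label{eq:L}
L(E)=\lim_{n\to\infty}\frac1n\int_M\log\|A_E^n\|\,d\rho \ge 0, \qquad \mathcal Z_M=\{E\in\R:L(E)=0\}.
\end{equation}
The limit exists by subadditivity. The following theorem is proved in Appendix~\ref{a:kotani}.

\begin{theorem}[Kotani \cite{Kotani89}] \label{t:kotani}
If $f$ takes finitely many values and $\Leb(\mathcal Z_M)>0$, then $V_\omega$ is periodic for every $\omega\in M$.
\end{theorem}

\section{Zero-Measure Cantor Spectrum} \label{s:main}

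\subsection{The Theorem for Product Systems}

Throughout this section, $(\X,S)$ is a Boshernitzan subshift, $\mu$ is as in \eqref{eq:B}, $p \in \N$, and
\[
\Omega=\X\times\Z_p, \qquad T(x,k)=(Sx,k+1).
\]
The product of $\mu$ with the uniform probability measure on $\Z_p$ is $T$-invariant and is denoted by $\nu$.

\begin{theorem}[\cite{DFG}] \label{t:product}
Let $f:\Omega\to\R$ be locally constant.
\begin{enumerate}
\item[{\rm(a)}] $\Omega$ is the union of its minimal components, and it has as many of them as $(\X,S^p)$.
\item[{\rm(b)}] On each minimal component $M$, the spectrum $\sigma(H_\omega)$ is a fixed compact set $\Sigma_M$.
\item[{\rm(c)}] Unless $V_\omega$ is periodic for all $\omega\in M$, the set $\Sigma_M$ is a Cantor set of Lebesgue measure zero.
\end{enumerate}
\end{theorem}

We say that $F:\Omega\to\R$ has \emph{depth} $N$ if $F(x,k)$ is determined by $k$ and $x_0\cdots x_{N-1}$. Replacing $f$ by $f\circ T^s$ merely translates the potentials, so we assume from now on that $f$ has depth $r$ for some $r\in\N$. We also fix a minimal component $M$ and write $\osc_M F=\max_MF-\min_MF$.

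\subsection{An Oscillation Inequality}

\begin{lemma} \label{l:osc}
If $F$ and $F\circ T$ both have depth $N$, then
\begin{equation} \label{eq:osc}
\osc_MF\le\frac{p}{\underline\mu(N)}\int_\Omega|F\circ T-F|\,d\nu.
\end{equation}
\end{lemma}

\begin{proof}
Partition $\Omega$ into the cells $C=[u]\times\{k\}$ with $u\in\mathcal L_N(\X)$ and $k\in\Z_p$. On each cell, $F$ and $F\circ T$ are constant; let $I_C$ be the closed interval between their values. By minimality, some finite orbit segment in $M$ leads from a minimum of $F|_M$ to a maximum. The intervals $I_C$ of the cells it visits cover $[\min_MF,\max_MF]$, so $\osc_MF\le\sum_C|I_C|$. The integral in \eqref{eq:osc} equals $\sum_C\nu(C)|I_C|$, and $\nu(C)\ge\underline\mu(N)/p$ for every $C$.
\end{proof}

Under \eqref{eq:B}, the constant in \eqref{eq:osc} is $O(N)$ along a sequence of scales. Averaging over a number of shifts proportional to $N$ cancels this factor.

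\begin{prop} \label{p:uniform}
Let $E\in\R$ and $c>0$. If $m\to\infty$ through integers with $m\,\underline\mu(2m)\ge c$, then $\frac1m\log\|A_E^m\|\to L(E)$ uniformly on $M$.
\end{prop}

\begin{proof}
Write $g_m=\frac1m\log\|A_E^m\|$ and $\kappa=\max_\Omega\log\|A_E\|$. Since $A_E^m(T\omega)$ is obtained from $A_E^m(\omega)$ by removing a factor at one end and adding one at the other, $|g_m\circ T-g_m|\le2\kappa/m$. Fix $\delta\in(0,1)$, let $q=\lceil\delta m\rceil$, and put $F=\frac1q\sum_{j=0}^{q-1}g_m\circ T^j$. Then
\[
|F-g_m|\le\frac{\kappa(q-1)}{m} \le \kappa\delta, \qquad F\circ T-F=\frac{g_m\circ T^q-g_m}{q}.
\]
Both $F$ and $F\circ T$ have depth $m+q+r$, and hence depth $2m$ when $m$ is large. As $q\,\underline\mu(2m)\ge c\delta$, Lemma~\ref{l:osc} gives
\[
\osc_Mg_m\le2\kappa\delta+\frac{p}{c\delta}\,\|g_m\circ T^q-g_m\|_{L^1(\nu)}
\le2\kappa\delta+\frac{2p}{c\delta}\,\|g_m-g\|_{L^1(\nu)},
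\]
where $g$ is the invariant limit from Fact~\ref{f:FK}. Letting $m\to\infty$ and then $\delta\to0$, we find $\osc_Mg_m\to0$. The claim follows because $\int_Mg_m\,d\rho\to L(E)$.
\end{proof}

\subsection{A Doubling Inequality}

\begin{lemma} \label{l:double}
For all $E\in\Sigma_M$ and $n\in\N$,
\begin{equation} \label{eq:double}
\min_M\|A_E^{2n}\|\le4\max_M\|A_E^n\|.
\end{equation}
\end{lemma}

\begin{proof}
Fix $\omega\in M$ and write $B_j=A_E^n(T^j\omega)$. There are real unit vectors $\psi\in\ell^2(\Z)$ for which $\eta=\|(H_\omega-E)\psi\|$ is arbitrarily small. Iterating \eqref{eq:transfer} $n$ times shows that the sequences
\[
j\mapsto B_j\Psi(j)-\Psi(j+n) \qquad\text{and}\qquad j\mapsto B_{j-n}^{-1}\Psi(j)-\Psi(j-n)
\]
have $\ell^2$-norm $O(\eta)$, with a constant depending only on $n$, $E$, and $f$. For small $\eta$, therefore,
\[
\sum_{j\in\Z}\Big(\|B_j\Psi(j)\|^2+\|B_{j-n}^{-1}\Psi(j)\|^2\Big)=2\sum_{j\in\Z}\|\Psi(j)\|^2+O(\eta)<4\sum_{j\in\Z}\|\Psi(j)\|^2.
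\]
Comparing terms, we find $j\in\Z$ and a unit vector $v\in\R^2$ with $\|B_jv\|\le2$ and $\|B_{j-n}^{-1}v\|\le2$.

Let $J$ be the rotation by $\pi/2$ and $w=Jv$. Every $B\in\SL(2,\R)$ satisfies $B^\top J=JB^{-1}$, so $\|w^\top B_{j-n}\|=\|B_{j-n}^{-1}v\|\le2$. Since $I=vv^\top+ww^\top$, the matrix
\[
A_E^{2n}(T^{j-n}\omega)=B_jB_{j-n}=(B_jv)(v^\top B_{j-n})+(B_jw)(w^\top B_{j-n})
\]
has norm at most $2\|B_{j-n}\|+2\|B_j\|$.
\end{proof}

\subsection{Proofs of the Main Results}

\begin{proof}[Proof of Theorem~\ref{t:product}]
Parts (a) and (b) are contained in Lemmas~\ref{l:components} and~\ref{l:spectrum}.

For (c), note that $\underline\mu$ is nonincreasing. Rounding the scales in \eqref{eq:B} down to multiples of $4$, we obtain $c>0$ and infinitely many $n$ with $n\,\underline\mu(4n)\ge c$. Along these $n$, Proposition~\ref{p:uniform} applies both to $m=n$ and to $m=2n$. For $E\in\Sigma_M$, taking logarithms in \eqref{eq:double} then gives
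\[
2nL(E)\le nL(E)+o(n),
\]
so $L(E)=0$. Thus $\Sigma_M\subseteq\mathcal Z_M$. If the potentials on $M$ are not all periodic, Theorem~\ref{t:kotani} yields $\Leb(\Sigma_M)=0$. In that case $\Sigma_M$ is nonempty, compact, and nowhere dense, and it has no isolated points by Lemma~\ref{l:spectrum}. It is therefore a Cantor set.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:add}]
Let $p$ be a period of $V_\per$ and put $f(x,k)=f_1(x)+V_\per(k)$, so that $V_{(x,0)}=V_x+V_\per$. If some $V_x$ is not periodic, then none is, by Lemma~\ref{l:spectrum} applied to $(\X,S)$ and $f_1$. Hence no $V_x+V_\per$ is periodic, and Theorem~\ref{t:product}(c) applies to the component containing $(x,0)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:mult}]
Let $p$ be a period of $\lambda_\per$, put $f(x,k)=\lambda_\per(k)f_1(x)$, and apply Theorem~\ref{t:product}(c) to the component containing $(x,0)$.
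\end{proof}

\appendix

\section{Kotani's Theorem for Finitely Valued Potentials} \label{a:kotani}

We prove Theorem~\ref{t:kotani} so that the whole argument can be checked in one place. The ideas of this appendix are due to Kotani \cite{Kotani84,Kotani89} and Simon \cite{Simon}, and identity \eqref{eq:gamma2} goes back to Johnson and Moser \cite{JM}; see \cite{Damanik} for a survey. All integrals against $\rho$ are over $M$, and $z=E+\mi\eps$ lies in the open upper half-plane $\C_+$.

\subsection{Weyl Functions}

\begin{fact}[{\cite[Chapters~I and~II]{Garnett}}] \label{f:boundary}
An analytic function $\phi$ on $\C_+$ that is bounded or takes values in $\C_+$ has a finite limit $\phi(E+\mi0)=\lim_{\eps\downarrow0}\phi(E+\mi\eps)$ for almost every $E \in \R$. If $\phi$ is bounded, then it is the Poisson integral of these limits, and it vanishes identically if they vanish on a set of positive measure.
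\end{fact}

Let $H_\omega^+$ and $H_\omega^-$ be the restrictions of $H_\omega$ to $\{n\ge0\}$ and $\{n\le-1\}$, and set
\[
m_+(\omega,z)=\langle\delta_0,(H_\omega^+-z)^{-1}\delta_0\rangle, \qquad
m_-(\omega,z)=\langle\delta_{-1},(H_\omega^--z)^{-1}\delta_{-1}\rangle.
\]
These functions map $M\times\C_+$ continuously into $\C_+$, are analytic in $z$, and satisfy $|m_\pm|\le1/\eps$. Removing the boundary site by the Schur complement formula gives
\begin{equation} \label{eq:riccati}
\frac1{m_+}=f-z-m_+\circ T, \qquad \frac1{m_-\circ T}=f-z-m_-.
\end{equation}
The function $G=(f-z-m_+\circ T-m_-)^{-1}$ also takes values in $\C_+$. With $W=1-m_+m_- \neq 0$, the recursions \eqref{eq:riccati} give
\begin{equation} \label{eq:G}
G=\frac{m_+}{W}=\Big(\frac{m_-}{W}\Big)\circ T.
\end{equation}
By \eqref{eq:G} and the invariance of $\rho$, we may define
\[
\gamma(z)=-\int\log|m_+|\,d\rho=-\int\log|m_-|\,d\rho.
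\]

\begin{lemma} \label{l:gamma}
For $z \in \C_+$,
\begin{align}
\gamma&=\frac12\int\log\Big(1+\frac{\eps}{\Im m_\pm}\Big)\,d\rho, \label{eq:gamma1}\\
\partial_\eps\gamma&=\Im\int G\,d\rho. \label{eq:gamma2}
\end{align}
If $E\in\mathcal Z_M$, then $\gamma(E+\mi\eps)\to0$ as $\eps\downarrow0$.
\end{lemma}

\begin{proof}
The imaginary parts of \eqref{eq:riccati} read
\[
\frac{\Im m_+}{|m_+|^2}=\eps+\Im m_+\circ T, \qquad \Big(\frac{\Im m_-}{|m_-|^2}\Big)\circ T=\eps+\Im m_-.
\]
Taking logarithms and integrating proves \eqref{eq:gamma1}.

Differentiating \eqref{eq:riccati} in $z$ gives $m_+'=m_+^2(1+m_+'\circ T)$. With $h=m_+'m_-/W$, it follows from \eqref{eq:G} that
\[
\frac{m_+'}{m_+}+h=\frac{m_+'}{m_+W}=G\,(1+m_+'\circ T)=G+h\circ T.
\]
Since $-\partial_\eps\log|m_+|=\Im(m_+'/m_+)$, integration proves \eqref{eq:gamma2}.

Finally, $v=(-m_+,1)^\top$ satisfies $A_zv=-m_+\,(v\circ T)$ by \eqref{eq:riccati}. Hence
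\[
\|v\|\le\|A_z^n\|\,\|A_z^nv\|=\|A_z^n\|\,\|v\circ T^n\|\prod_{j=0}^{n-1}|m_+\circ T^j|.
\]
Integrating logarithms and using \eqref{eq:gamma1}, we get $0\le\gamma(z)\le\frac1n\int\log\|A_z^n\|\,d\rho$. Let $\eps\downarrow0$ and then $n\to\infty$.
\end{proof}

\subsection{The Past Determines the Future}

Let $\chi(w)=(w-\mi)/(w+\mi)$, and put $\phi_+=\chi(-1/m_+)$ and $\phi_-=\chi(m_-)$. These functions are analytic in $z$ and bounded by $1$.

\begin{lemma} \label{l:reflectionless}
For every $\omega\in M$,
\begin{equation} \label{eq:reflectionless}
\phi_+(\omega,E+\mi0)=\overline{\phi_-(\omega,E+\mi0)} \qquad\text{for almost every }E\in\mathcal Z_M.
\end{equation}
\end{lemma}

\begin{proof}
Set $P=-1/m_+-\mi\eps/2$ and $Q=m_-+\mi\eps/2$. Their imaginary parts are $a=\Im m_+\circ T+\eps/2$ and $b=\Im m_-+\eps/2$. Also $G=-1/(P+Q)$, so $\Im G=(a+b)/|P+Q|^2$. Convexity of $1/t$ gives $\log(1+\eps/t)\ge\eps/(t+\eps/2)$ for $t>0$. Averaging the two formulas in \eqref{eq:gamma1} and using \eqref{eq:gamma2}, we obtain
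\begin{equation} \label{eq:kotani}
\frac\gamma\eps-\partial_\eps\gamma
\ge\int\frac{a+b}{4ab}\Big(1-\frac{4ab}{|P+Q|^2}\Big)\,d\rho
\ge\int\frac{|P+\overline Q|^2}{|P+Q|^3}\,d\rho.
\end{equation}
The last step uses $|P+Q|^2-4ab=|P+\overline Q|^2$ and $\frac{a+b}{4ab}\ge\frac1{a+b}\ge\frac1{|P+Q|}$.

By \eqref{eq:gamma2} and Fact~\ref{f:boundary}, $\partial_\eps\gamma$ has a finite limit as $\eps\downarrow0$ for almost every $E$. If also $E\in\mathcal Z_M$, then $\gamma\to0$, so $\gamma/\eps$ has the same limit and the left side of \eqref{eq:kotani} tends to zero. By Fact~\ref{f:boundary} and Fubini's theorem, $P$ and $Q$ have finite limits for $\rho\times\Leb$-almost every $(\omega,E)$. Fatou's lemma now shows that the limit of $P+\overline Q$ is zero almost everywhere on $M\times\mathcal Z_M$. Since $\chi(-\overline w)=\overline{\chi(w)}$, this proves \eqref{eq:reflectionless} for $\rho$-almost every $\omega$. Such $\omega$ are dense in $M$, because $\rho$ has full support by minimality.

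It remains to pass to limits in $\omega$. The boundary functions $\phi_\pm(\omega,\cdot+\mi0)$ are bounded by $1$, and their Poisson integrals $\phi_\pm(\omega,z)$ are continuous in $\omega$. Poisson kernels span a dense subspace of $L^1(\R)$, so the boundary functions depend continuously on $\omega$ in the weak-$*$ topology of $L^\infty(\R)$. Testing against integrable functions that vanish outside $\mathcal Z_M$ shows that \eqref{eq:reflectionless} holds on a closed set of $\omega$, and hence on $M$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:kotani}]
Suppose that $\omega,\omega'\in M$ and that $V_\omega(n)=V_{\omega'}(n)$ for all $n<0$. Then $\phi_-(\omega,\cdot)=\phi_-(\omega',\cdot)$. Since $\Leb(\mathcal Z_M)>0$, Lemma~\ref{l:reflectionless} and Fact~\ref{f:boundary} give $m_+(\omega,\cdot)=m_+(\omega',\cdot)$. Letting $z\to\mi\infty$ in \eqref{eq:riccati}, we conclude that $f(\omega)=f(\omega')$.

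As $f$ is continuous and finitely valued, the set of pairs in $M\times M$ with $f(\omega)\ne f(\omega')$ is compact. Its closed subsets on which $V_\omega$ and $V_{\omega'}$ agree on $[-N,-1]$ decrease with $N$, and we have just seen that their intersection is empty. So one of them is empty, and for this $N$ any $N$ consecutive values of a potential determine the next one.

Fix $\omega \in M$. Some block of $N$ values occurs twice in $V_\omega$, so $V_\omega$ is periodic on a right half-line. Any limit point of $T^j\omega$ as $j\to\infty$ therefore has a periodic potential, and Lemma~\ref{l:spectrum} completes the proof.
\end{proof}

\end{document}
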